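\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\title{Quadratic Framing Triangulations of Flow Polytopes and the Limits of Pairwise Compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{exIntro}[thmIntro]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\renewcommand{\a}{\mathbf a}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}

\begin{document}

\begin{abstract}
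Berggren triangulated the flow polytope of a strongly planar directed acyclic graph (DAG) unimodularly by the cliques of a pairwise compatibility relation. We show that the DAG itself need not be planar. A regular triangulation of this kind exists whenever the graph recording which terminals are joined by routes is planar. This includes all well-ordered framings, and every DAG whose netflow vector has at most two negative entries. In the other direction, doubling and subdividing the edges of any nonplanar graph produces a DAG with a flow polytope admitting no such triangulation. Finally, the flow polytopes admitting one cannot be described by finitely many forbidden faces, and recognizing them is coNP-hard.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The nonnegative flows on a directed acyclic graph (DAG) $G$ with integer netflow vector $\a$ form the \emph{flow polytope} $\F_G(\a)$. For $\a=(1,0,\dots,0,-1)$, Danilov, Karzanov, and Koshevoy~\cite{DKK} attached to each \emph{framing} of $G$ a triangulation of $\F_G(\a)$ which is regular, unimodular, and \emph{flag}. The last word means that its simplices are the cliques of a pairwise compatibility relation. A triangulation with all three properties is called \emph{quadratic}.

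Flag unimodular framing triangulations have since been constructed for
\begin{itemize}
\item \emph{strongly planar} pairs $(G,\a)$, by Berggren~\cite{Ber1}; here $G$ is drawn in the plane from left to right, with all vertices of nonzero netflow on the outer boundary,
\item netflow vectors with one negative entry, by Gonz\'alez D'Le\'on, Hanusa, and Yip~\cite{GHY}, and
\item \emph{well-ordered} framings, by Berggren~\cite{Ber2}; here every integer flow sends a given unit of supply to the same sink. This setting contains the other two.
\end{itemize}
The article~\cite{Ber2} also gives unimodular framing triangulations of all flow polytopes, but these need not be flag. Indeed, the Birkhoff polytope $\B_3$, which is the unit flow polytope of $K_{3,3}$, has no flag triangulation~\cite[Example 7.1]{Ber1}. Berggren asks in~\cite[\S7]{Ber1} how far his construction extends. Domokos and Jo\'o~\cite[Question 1.2]{DJ} ask the corresponding question about quadratic Gr\"obner bases and answer it in dimension at most four, extending work of Haase and Paffenholz~\cite{HP}.

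We move the planarity hypothesis from $G$ to an auxiliary graph. Choose any set $W$ of \emph{terminals} which contains the sources, the sinks, and the vertices of nonzero netflow, and frame the remaining vertices. Each integer flow then splits uniquely into pairwise compatible routes between terminals, and we call this collection its \emph{layering}. The \emph{connection DAG} $H$ has vertex set $W$, with an edge $s\to t$ whenever some layering has a route from $s$ to $t$.

\begin{thmIntro}[Theorem~\ref{thm:lift}, Corollary~\ref{cor:main}]\label{thm:A}
If $H$ is planar, then an explicit pairwise compatibility relation on layerings induces a quadratic triangulation of $\F_G(\a)$. More generally, $\F_G(\a)$ has a quadratic triangulation whenever $\F_H(\a)$ has one.
\end{thmIntro}

In~\cite{Ber1} the connection DAG is a matching, and for a well-ordered framing it is a forest of stars. In both cases we recover exactly the known triangulations (Remark~\ref{remk:recover}). Theorem~\ref{thm:A} also gives results with no hypothesis on $G$. Let $T(\a)$ be the transportation polytope whose row sums are the positive entries of $\a$ and whose column sums are the absolute values of the negative entries.

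\begin{thmIntro}[Theorem~\ref{thm:netflow}]\label{thm:B}
The polytope $\F_G(\a)$ has a quadratic triangulation, whatever the DAG $G$, provided that $T(\a)$ has one. This holds if $\a$ has at most two negative entries or at most two positive entries. It also holds if $\a$ has six nonzero entries, unless these are $1,1,1,-1,-1,-1$.
\end{thmIntro}

The polytope $\B_3$ shows that ``two'' cannot be raised to ``three.''

\begin{exIntro}
Let $G$ be any DAG with two sources of netflow $1$, two sinks of netflow $-1$, and netflow $0$ elsewhere. Take these four vertices as terminals, fix a framing, and totally order the routes between each source and each sink. A layering is a pair $(p_1,p_2)$ of routes, with $p_i$ starting at the $i$th source. Call $(p_1,p_2)$ and $(q_1,q_2)$ compatible if their routes are pairwise compatible and one of the following holds: they match sources to sinks differently, or $p_i\le q_i$ for both $i$, or $p_i\ge q_i$ for both $i$. This is the relation of Theorem~\ref{thm:A}, with $H$ contained in a $4$-cycle.
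\end{exIntro}

We next show that planarity cannot be weakened. For a graph $X$ without loops or isolated vertices, let $D(X)$ be the following DAG. Each vertex $v$ of $X$ is a sink of netflow $-\deg v$. Each edge of $X$ gives two sources of netflow $1$, both joined to the two ends of that edge.

\begin{thmIntro}[Theorem~\ref{thm:planarity}]\label{thm:D}
The flow polytope of $D(X)$ has a flag triangulation if and only if $X$ is planar.
\end{thmIntro}

The DAG $D(X)$ is its own connection DAG, and it arises from $X$ by doubling and subdividing edges. Among classes of graphs closed under these two operations, the planar graphs are therefore the largest for which Theorem~\ref{thm:A} holds.

One would most like a characterization of all flow polytopes with a flag triangulation. The property passes to faces, and $\B_3$ is the only exception in dimension at most four~\cite{DJ}, so it is natural to hope for a finite list of forbidden faces. There is no such list.

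\begin{thmIntro}[Theorems~\ref{thm:nolist} and~\ref{thm:hard}]\label{thm:E}
For every $n$ there is a flow polytope with no flag triangulation, all of whose faces of dimension less than $n$ have quadratic triangulations. Moreover, for netflows written in binary, it is coNP-hard to decide whether $\F_G(\a)$ has a flag (or a quadratic) triangulation, even when $\a$ has only three negative entries.
\end{thmIntro}

Several of our tools come from earlier work. Layerings, and the idea of restricting the triangulation of~\cite{DKK} to $\F_G(\a)$, are from~\cite{Ber1,Ber2,GHY}. The case of Theorem~\ref{thm:A} in which $G$ itself is planar is known in substance: it combines the description of planar flows by potentials~\cite{KNK,FK} with the alcove triangulation~\cite{LP}. Lemma~\ref{lem:chimney} refines the chimney construction described in~\cite[\S2.2]{HPPS}.

Section~\ref{sec:back} contains background, and Section~\ref{sec:tools} treats planar DAGs and chimneys. In Section~\ref{sec:lift} we prove Theorems~\ref{thm:A} and~\ref{thm:B}, and in Section~\ref{sec:obs} we prove Theorems~\ref{thm:D} and~\ref{thm:E}. Section~\ref{sec:future} records what we leave open.

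\subsection{Notation and Conventions}

Directed graphs may have parallel edges but no loops. The netflow at a vertex is its outflow minus its inflow. Netflow vectors are integral, and flow polytopes are assumed nonempty. All triangulations have lattice points as vertices. We identify integrally equivalent polytopes, and we identify a path with its indicator vector. The word \emph{face} is reserved for polytopes; a plane graph has \emph{regions}.

\section{Flow Polytopes and Quadratic Triangulations}\label{sec:back}

This section restates the definition of a quadratic triangulation in the form we will verify, and collects the facts about flows that we need.

\subsection{Quadratic relations}

A triangulation is \emph{unimodular} if its simplices have normalized volume $1$. It is \emph{flag} if every set of pairwise adjacent vertices spans a simplex, and \emph{regular} if it is the projection of the lower faces of a lifting of its vertices. A triangulation of a polytope restricts to each face, and the restriction keeps each of these properties.

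\begin{defn}
Let $P$ be a lattice polytope. A \emph{decomposition} of a lattice point $x$ of $kP$ is a multiset of $k$ lattice points of $P$ with sum $x$. A reflexive and symmetric relation $\sim$ on the lattice points of $P$ is \emph{quadratic} if these points have real weights $w(p)$ such that, for every $k\ge1$ and every lattice point $x$ of $kP$,
\begin{itemize}
\item[(Q1)] exactly one decomposition of $x$, its \emph{clique decomposition}, has pairwise related terms, and
\item[(Q2)] every other decomposition of $x$ has strictly larger total weight.
\end{itemize}
\end{defn}

The following lemma is standard; compare~\cite[Chapter 8]{Stu}.

\begin{lemma}\label{lem:rel}
\leavevmode
\begin{enumerate}
\item The cliques of a quadratic relation span the simplices of a quadratic triangulation, and every quadratic triangulation arises in this way.
\item Given \textup{(Q1)}, it suffices to check \textup{(Q2)} for $k=2$, and for this purpose $w$ may take values in $\mathbb R^2$ ordered lexicographically.
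\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix a rational point of $P$ and consider its expressions as a rational convex combination of lattice points of $P$. After clearing denominators, (Q1) says that exactly one expression is supported on a clique, and (Q2) says that this is the unique expression of least weight. Hence the cliques are affinely independent and span the cells of the regular subdivision defined by $w$. If $\Delta$ is such a cell, then (Q1) writes each lattice point of $k\Delta$ as a sum of $k$ vertices of $\Delta$, so $\Delta$ is unimodular. Conversely, in a quadratic triangulation, relate two lattice points if they are equal or adjacent. Unimodularity and flagness give (Q1), and the lifting gives (Q2).

(2) If (Q2) holds for $k=2$, then a decomposition of least weight contains no unrelated pair, so it is the clique decomposition. For $k=2$ there are finitely many strict inequalities, so a weight $(w_1,w_2)$ may be replaced by $w_1+\varepsilon w_2$ with $\varepsilon>0$ small.
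\end{proof}

\subsection{Flows and unit capacities}

The incidence matrix of a directed graph is totally unimodular. Hence $\F_G(\a)$ is a lattice polytope, and every nonnegative integer $k\a$-flow is a sum of $k$ nonnegative integer $\a$-flows~\cite{BT}. Deleting edges of $G$ amounts to passing to a face.

For a directed graph $D$, possibly with directed cycles, let $\Q_D(\a)$ be the polytope of $\a$-flows with all values in $[0,1]$. It is the flow polytope of a DAG obtained by subdividing $D$. Namely, replace each edge $s\to t$, carrying flow $x$, by a new source of netflow $1$ which sends $x$ to $t$ and $1-x$ to $s$, and lower the netflow at $s$ by $1$.

\begin{remk}\label{remk:faces}
Let $p$ and $q$ be lattice points of $\Q_D(\a)$. Their midpoint has value $1/2$ on every edge where they differ. So the smallest face containing both is obtained by fixing the coordinates where they agree, and its dimension is the cycle rank of the undirected graph formed by the edges where they differ. If that graph is a single cycle, then $pq$ is an edge of the polytope, and hence of every triangulation.
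\end{remk}

\subsection{Framings with one source and one sink}

Let $G$ be a DAG with one source and one sink. A \emph{framing} totally orders the incoming edges and the outgoing edges at each other vertex. A \emph{route} is a path from the source to the sink. Two routes are \emph{incompatible} if they enter some common subpath, possibly a single vertex, in one order and leave it in the opposite order. Otherwise they are \emph{compatible}. Danilov, Karzanov, and Koshevoy proved that the cliques of this relation form a regular unimodular triangulation of the unit flow polytope. By Lemma~\ref{lem:rel}, their result reads as follows.

\begin{thm}[\cite{DKK}]\label{thm:DKK}
In a framed DAG with one source and one sink, every nonnegative integer flow with netflow $(k,0,\dots,0,-k)$ is the sum of a unique multiset of pairwise compatible routes. The routes have weights $w_0$, independent of the flow, such that this multiset has strictly smaller total weight than any other multiset of routes with the same sum.
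\end{thm}

\section{Planar DAGs and Chimneys}\label{sec:tools}

We give two sources of quadratic relations. Proofs are included because we need the explicit form of the first and a refinement of the second.

\subsection{Planar DAGs}

Let $G$ be a DAG with any plane embedding. For a function $h$ on the regions and an edge $e$, let $\partial h(e)$ be the value of $h$ to the left of $e$ minus its value to the right. By planar duality, $\partial$ is a bijection from the functions vanishing on the unbounded region to the edge functions with zero netflow, both over $\mathbb R$ and over $\mathbb Z$; see~\cite{KNK,FK}.

\begin{defn}\label{defn:interlace}
Two integer $\a$-flows $p$ and $q$ on a plane DAG \emph{interlace} if $p-q=\pm\partial h$, where $h$ is the indicator function of a set of bounded regions.
\end{defn}

\begin{lemma}\label{lem:planar}
For every plane DAG $G$ and every $\a$, interlacing is a quadratic relation on $\F_G(\a)$.
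\end{lemma}
\begin{proof}
Fix an integer $\a$-flow $p_0$. The map $h\mapsto p_0+\partial h$ identifies $\F_G(\a)$ with the polytope $P$ of functions $h$ which vanish on the unbounded region and satisfy $\partial h\ge-p_0$.

A multiset of $k$ lattice points of $P$ interlaces pairwise exactly when it can be ordered so that $h_0\le\dots\le h_{k-1}\le h_0+1$ pointwise. If its sum is $h$, this forces
\[h_j=\left\lfloor\frac{h+j}{k}\right\rfloor\qquad(0\le j<k).\]
Conversely, let $h$ be a lattice point of $kP$. The displayed functions form such a chain, sum to $h$, and vanish on the unbounded region. Since the floor function is monotone and commutes with integer shifts, $\partial h\ge-kp_0$ implies $\partial h_j\ge-p_0$. This proves (Q1).

Set $w(h)=\sum_{\rho,\rho'}(h(\rho)-h(\rho'))^2$, summing over all pairs of regions. Among pairs of integers with a given sum, the sum of squares is least exactly when the two differ by at most one. Now $h$ and $h'$ interlace exactly when $h(\rho)-h(\rho')$ and $h'(\rho)-h'(\rho')$ differ by at most one for all $\rho,\rho'$. This proves (Q2) for $k=2$.
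\end{proof}

\subsection{Chimneys}

Let $P$ have a quadratic relation $\sim$, and let $\Sigma\subset\mathbb Z$ be finite. A function $f$ on $P$ \emph{respects} $\Sigma$ if there are no $p\sim q$ and $\sigma\in\Sigma$ with $f(p)<\sigma<f(q)$. We will take $\Sigma=\emptyset$ everywhere except in Theorem~\ref{thm:hard}.

\begin{lemma}\label{lem:chimney}
Let $f\le g$ be functions on $P$, with $f$ convex and $g$ concave. Suppose that both are integral on lattice points, are affine on each simplex of the triangulation given by $\sim$, and respect $\Sigma$. Then the \emph{chimney}
\[P'=\{(x,y)\ :\ x\in P,\ f(x)\le y\le g(x)\}\]
has a quadratic relation for which the coordinate $y$ respects $\Sigma$.
\end{lemma}
\begin{proof}
The hypotheses make $P'$ a lattice polytope. Choose distinct numbers $\theta_p\in(0,1)$ for the lattice points $p$ of $P$, choose a large integer $M$, and set
\[\varphi_p(y)=M\sum_{\sigma\in\Sigma}|y-\sigma|+y^2+\theta_py.\]
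The \emph{increment} $\varphi_p(y+1)-\varphi_p(y)$ lies in $\mathbb Z+\theta_p$ and is strictly increasing in $y\in\mathbb Z$. Its value therefore determines both $p$ and $y$. Relate lattice points $(p,y)$ and $(q,z)$ of $P'$ if $p\sim q$ and no transfer of one unit between $y$ and $z$, staying in $P'$, lowers $\varphi_p(y)+\varphi_q(z)$. This relation is reflexive by convexity.

Let $(x,Y)$ be a lattice point of $kP'$, and let $p_1,\dots,p_k$ be the clique decomposition of $x$. Since $f$ and $g$ are affine on the simplex spanned by the $p_i$, we have $\sum f(p_i)\le Y\le\sum g(p_i)$. So there are integers $y_i\in[f(p_i),g(p_i)]$ with sum $Y$. A choice minimizing $\sum\varphi_{p_i}(y_i)$ gives a decomposition with pairwise related terms.

Conversely, every such decomposition has the form $\{(p_i,y_i)\}$. Call the increments of $\varphi_{p_i}$ between $f(p_i)$ and $y_i$ \emph{used}, and those between $y_i$ and $g(p_i)$ \emph{unused}. No used increment exceeds an unused one: this follows from convexity for a single index, and from the relation for two indices. So the used increments are the $Y-\sum f(p_i)$ smallest members of the multiset of all these increments. This determines, for each $p$ and $y$, the number of indices with $p_i=p$ and $y_i>y$. Hence the decomposition is unique, proving (Q1). Property (Q2) follows with the lexicographic weight $(w(p),\varphi_p(y))$.

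Finally, suppose that $(p,y)$ and $(q,z)$ are related and $y<\sigma<z$ for some $\sigma\in\Sigma$. Then $y<g(p)$, since otherwise $g(p)<\sigma<g(q)$. Likewise $z>f(q)$. So we may pass from $(y,z)$ to $(y+1,z-1)$. This raises none of the sums $|y-\sigma'|+|z-\sigma'|$ and lowers the one with $\sigma'=\sigma$ by $2$. For $M$ large it lowers $\varphi_p(y)+\varphi_q(z)$, a contradiction.
\end{proof}

\section{Framing Triangulations from Connection DAGs}\label{sec:lift}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. Fix a DAG $G$, a netflow vector $\a$, and a set $W$ of \emph{terminals} which contains all sources, all sinks, and all vertices of nonzero netflow. Fix also a framing at the vertices outside $W$.

\subsection{Layerings and the connection DAG}

A \emph{route} now means a directed path of positive length whose ends lie in $W$ and whose other vertices do not. Form a DAG $\overline G$ by deleting the terminals, reattaching their outgoing edges to one new source, and reattaching their incoming edges to one new sink. Then $\overline G$ is a framed DAG with one source and one sink, and it has the same edges and routes as $G$. Two routes of $G$ are \emph{compatible} if they are compatible in $\overline G$. Every $k\a$-flow on $G$ is conserved at the internal vertices of $\overline G$, so Theorem~\ref{thm:DKK} applies to the integer ones.

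\begin{defn}
A \emph{layering} is a multiset $\p$ of pairwise compatible routes whose sum $\J(\p)$ is an $\a$-flow. Two layerings are \emph{route-compatible} if each route of one is compatible with each route of the other.

The \emph{route DAG} $\widetilde H$ has vertex set $W$ and one edge $s\to t$ for each route from $s$ to $t$ which occurs in some layering. The \emph{connection DAG} $H$ is obtained from $\widetilde H$ by identifying parallel edges.
\end{defn}

By Theorem~\ref{thm:DKK}, the map $\J$ is a bijection from layerings to lattice points of $\F_G(\a)$. We also write $\a$ for its restriction to $W$. Recording the multiplicity of each route, we may view a layering as a lattice point of $\F_{\widetilde H}(\a)$.

\subsection{Lifting a compatibility relation}

\begin{thm}\label{thm:lift}
Let $\approx$ be a quadratic relation on $\F_{\widetilde H}(\a)$. For layerings $\p$ and $\q$, declare $\J(\p)\sim\J(\q)$ if $\p$ and $\q$ are route-compatible and $\p\approx\q$. Then $\sim$ is a quadratic relation on $\F_G(\a)$.
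\end{thm}
\begin{proof}
Let $x$ be a lattice point of $k\F_G(\a)$, and let $\x$ be the unique multiset of pairwise compatible routes with sum $x$. Then $\x$ is an integer $k\a$-flow on the DAG with vertex set $W$ whose edges are the routes of $\x$. It is therefore a sum of $k$ integer $\a$-flows on that DAG, and each of these is a layering. Hence every route of $\x$ is an edge of $\widetilde H$, and $\x$ is a lattice point of $k\F_{\widetilde H}(\a)$.

The terms of any decomposition of $\x$ are submultisets of $\x$. So they are pairwise route-compatible layerings, and their images under $\J$ decompose $x$. Conversely, suppose that $\p^1,\dots,\p^k$ are pairwise route-compatible layerings with $\sum\J(\p^i)=x$. Then $\sum\p^i=\x$ by the uniqueness in Theorem~\ref{thm:DKK}. Thus $\J$ matches the $\approx$-clique decompositions of $\x$ bijectively with the $\sim$-clique decompositions of $x$. This proves (Q1).

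Let $\widetilde w$ be a weight for $\approx$, and let $w_0(\p)$ be the total weight of the routes of $\p$ from Theorem~\ref{thm:DKK}. Give $\J(\p)$ the lexicographic weight $(w_0(\p),\widetilde w(\p))$. Consider any decomposition $x=\sum\J(\p^i)$ other than the clique decomposition. If $\sum\p^i\ne\x$, then its first weight is strictly larger, by Theorem~\ref{thm:DKK}. If $\sum\p^i=\x$, then its first weight is the same and its second is strictly larger, by (Q2) for $\approx$. This proves (Q2).
\end{proof}

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Suppose that $H$ is planar, and embed $\widetilde H$ in the plane. Call two layerings \emph{compatible} if they are route-compatible and interlace as flows on $\widetilde H$. Then the simplices $\operatorname{conv}\J(K)$, for $K$ a set of pairwise compatible layerings, form a quadratic triangulation of $\F_G(\a)$.
\item If $\F_H(\a)$ has a quadratic triangulation, then so does $\F_G(\a)$.
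\end{enumerate}
\end{cor}
\begin{proof}
Adding parallel edges preserves planarity, so (1) follows from Lemma~\ref{lem:planar}, Theorem~\ref{thm:lift}, and Lemma~\ref{lem:rel}. For (2), adding an edge parallel to $e$ replaces a flow polytope by the chimney $0\le y\le x(e)$ over it, where $x(e)$ is the total flow on the two copies. By Lemma~\ref{lem:chimney}, the polytope $\F_{\widetilde H}(\a)$ has a quadratic relation, and Theorem~\ref{thm:lift} applies.
\end{proof}

\begin{remk}\label{remk:recover}
Take $W$ to be the set of sources and sinks. For a strongly planar balanced DAG with its planar framing, each layering joins the $i$th source to the $i$th sink~\cite[\S4]{Ber1}, so $H$ is a matching. More generally, in a well-ordered framed augmentation~\cite[\S5]{Ber2}, each source of nonzero netflow has netflow $1$ and a single neighbor in $H$, so $H$ is a forest of stars.

Draw this forest in the plane and thicken each edge into a bundle of routes, arranged from right to left in the order that the framing induces at the source. The bounded regions are the gaps between consecutive routes of a bundle. Let $p_i$ and $q_i$ be the routes of $\p$ and $\q$ at the $i$th source. The function $h$ with $\partial h=\q-\p$ equals $1$ on the gaps between $p_i$ and $q_i$ when $p_i<q_i$, equals $-1$ there when $p_i>q_i$, and vanishes elsewhere. So $\p$ and $\q$ interlace exactly when $p_i\le q_i$ for all $i$ or $p_i\ge q_i$ for all $i$. Hence Corollary~\ref{cor:main}(1) gives the compatibility relations of~\cite{Ber1,Ber2} in these cases.
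\end{remk}

\subsection{Conditions on the netflow vector alone}

The transportation polytope $T(\a)$ is the flow polytope of the complete bipartite DAG directed from the positive entries of $\a$ to the negative ones. The next theorem says that this DAG is the worst case.

\begin{thm}\label{thm:netflow}
If $T(\a)$ has a quadratic triangulation, then so does $\F_G(\a)$ for every $G$. The hypothesis holds if $\a$ has at most two negative entries or at most two positive entries. It also holds if $\a$ has six nonzero entries which are not $1,1,1,-1,-1,-1$ in some order.
\end{thm}
\begin{proof}
For each vertex $v$ with $a_v>0$, move its netflow to a new source with a single edge to $v$. Dually, move each negative netflow to a new sink. This does not change the flow polytope. Let $W$ be the set of sources and sinks of the new DAG, and choose any framing. Each route of a layering runs from a new source to a new sink, so $\F_H(\a)$ is a face of $T(\a)$. Corollary~\ref{cor:main}(2) gives the first claim.

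The second claim follows from Lemma~\ref{lem:planar}, because $K_{2,m}$ is planar. For the third, we may assume that $T(\a)$ has three row sums $r_i$ and three column sums $c_j$, so that its dimension is $4$. Domokos and Jo\'o~\cite{DJ} proved that the toric ideal of any flow polytope of dimension at most $4$ other than $\B_3$ has a squarefree quadratic initial ideal. Equivalently, the polytope has a quadratic triangulation~\cite[Chapter 8]{Stu}.

It remains to see when $T(\a)$ is integrally equivalent to $\B_3$. The latter has nine facets and lattice width $1$ with respect to each. So all nine inequalities $x_{ij}\ge0$ must define facets of $T(\a)$, and the maximum $\min(r_i,c_j)$ of each $x_{ij}$ must be $1$. Then all $r_i$ equal $1$ or all $c_j$ equal $1$. Since $\sum r_i=\sum c_j$, both hold.
\end{proof}

\section{Obstacles to Pairwise Compatibility}\label{sec:obs}

Recall that $\B_3$ has no flag triangulation~\cite[Example 7.1]{Ber1}: its six vertices are pairwise adjacent, while its dimension is $4$. We now construct an obstruction of a different kind, in which the choices of diagonals on many small faces cannot be made consistently.

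\subsection{An obstruction around an octahedron}

The \emph{bidirection} of a graph replaces each edge by a \emph{digon}, that is, by two opposite directed edges.

\begin{defn}
The \emph{core} is the directed graph on $\{u,v,1,2,3\}$ with the seven edges $u\to v$, $u\to i$, and $i\to v$ for $i=1,2,3$. A \emph{connector} $N$ is the bidirection either of a cycle through $1,2,3$, or of a subdivision of $K_{1,3}$ with leaves $1,2,3$. It meets the core only in these three vertices. Let $\Q(N)=\Q_D(\a)$, where $D$ is the union of $N$ with the core, and $\a$ is $2$ at $u$, is $-2$ at $v$, and is $0$ elsewhere.
\end{defn}

Reversing all edges and exchanging $u$ with $v$ carries $(D,\a)$ to itself, with the two edges of each digon exchanged. We call the resulting symmetry of $\Q(N)$ \emph{reversal}.

\begin{prop}\label{prop:obs}
For every connector $N$, the polytope $\Q(N)$ has no flag triangulation.
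\end{prop}
\begin{proof}
Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $\pi_{ij}$ be the directed path in $N$ from $i$ to $j$ which avoids $k$. Let $d$ be the edge $u\to v$, let $A_i$ be the path $u\to i\to v$, and let $B_{ij}$ be the path made of $u\to i$, $\pi_{ij}$, and $j\to v$. We use the vertices
\[o_i=A_i+d,\qquad \bar o_i=A_j+A_k,\qquad p_{ij}=B_{ij}+d,\qquad q_{ij}=B_{ij}+A_k\]
of $\Q(N)$. Each of the following pairs differs on a single cycle, and so spans an edge of $\Q(N)$ by Remark~\ref{remk:faces}:
\begin{equation}\label{eq:edges}
o_io_j,\quad \bar o_i\bar o_j,\quad p_{ij}o_k,\quad p_{ij}\bar o_k,\quad q_{ij}o_k,\quad q_{ij}\bar o_k,\quad p_{ij}q_{ik},\quad p_{kj}q_{ij}.
\end{equation}
For the last two pairs, note that the symmetric difference of $\pi_{ij}$ and $\pi_{ik}$ is an undirected path between $j$ and $k$, and that of $\pi_{ij}$ and $\pi_{kj}$ is one between $i$ and $k$. We also have
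\[q_{ij}+o_i=p_{ij}+\bar o_j\qquad\text{and}\qquad q_{ij}+o_j=p_{ij}+\bar o_i.\]
In each identity, the two points on the left differ on two cycles which share only a vertex. So each identity displays the two diagonals of a square face.

Suppose that $\T$ is a flag triangulation. It contains exactly one diagonal of each square. Define $3\times3$ matrices $\xi$ and $\eta$, with zero diagonal, by
\[
\xi_{ij}=\begin{cases}1&q_{ij}o_i\in\T\\0&p_{ij}\bar o_j\in\T,\end{cases}
\qquad\qquad
\eta_{ij}=\begin{cases}1&q_{ij}o_j\in\T\\0&p_{ij}\bar o_i\in\T.\end{cases}
\]
Two different triples of pairwise adjacent vertices cannot have the same sum, since they would span different triangles of $\T$ with a common barycenter.

\emph{Step 1: $\xi$ and $\eta$ are permutation matrices of $3$-cycles.} We have
\[q_{ik}+p_{ij}+\bar o_j=q_{ij}+p_{ik}+\bar o_k\qquad\text{and}\qquad p_{kj}+q_{ij}+o_i=p_{ij}+q_{kj}+o_k.\]
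If $\xi_{ij}=\xi_{ik}=0$, then by~\eqref{eq:edges} both triples in the first identity are pairwise adjacent. If $\xi_{ij}=\xi_{kj}=1$, then the same holds for the second identity. Hence each row sum of $\xi$ is at least $1$ and each column sum is at most $1$. So $\xi$ is a permutation matrix, and its zero diagonal makes the permutation a $3$-cycle. Reversal fixes $o_j$ and exchanges $q_{ij}$ with $q_{ji}$. Applying the same argument to the reversal of $\T$ therefore proves the claim for the transpose of $\eta$, and hence for $\eta$.

\emph{Step 2: $\xi\ne\eta$.} The flows vanishing on $N$ form a face $O$. It is an octahedron whose pairs of opposite vertices are $o_i,\bar o_i$. A simplex of $\T$ containing the center of $O$ must contain such a pair. Fix $k$ with $o_k\bar o_k\in\T$, and consider
\[p_{ij}+o_k+\bar o_k=q_{ij}+o_i+o_j\qquad\text{and}\qquad q_{ij}+o_k+\bar o_k=p_{ij}+\bar o_i+\bar o_j.\]
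By~\eqref{eq:edges}, both triples on the left are pairwise adjacent, so neither triple on the right is. The first identity rules out $\xi_{ij}=\eta_{ij}=1$, and the second rules out $\xi_{ij}=\eta_{ij}=0$.

\emph{Step 3: the contradiction.} By Steps 1 and 2, the matrices $\xi$ and $\eta$ belong to the two different $3$-cycles. Keeping $k$ as above, we may therefore choose $i\ne k$ with $\xi_{ki}=0$ and $\eta_{ki}=1$. This means that
\begin{equation}\label{eq:nonedges}
q_{ki}o_k\notin\T\qquad\text{and}\qquad p_{ki}\bar o_k\notin\T.
\end{equation}
Let $R$ be the face of flows which vanish on all edges of $N$ outside $\pi_{ki}$. Its vertices are $p_{ki}$, $q_{ki}$, and the vertices of its proper face $O$. The edge $o_k\bar o_k$ lies in a full-dimensional simplex of the restriction of $\T$ to $R$, and this simplex has a vertex outside $O$. So $p_{ki}$ or $q_{ki}$ is adjacent to both $o_k$ and $\bar o_k$, contradicting~\eqref{eq:nonedges}.
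\end{proof}

\subsection{A planarity criterion}

\begin{thm}\label{thm:planarity}
If $X$ is planar, then the flow polytope of $D(X)$ has a quadratic triangulation. Otherwise it has no flag triangulation.
\end{thm}
\begin{proof}
If $X$ is planar then so is $D(X)$, and Lemma~\ref{lem:planar} applies. In general, the subdivision of Section~\ref{sec:back} identifies the flow polytope of $D(X)$ with $\Q_Y(0)$, where $Y$ is the bidirection of $X$. Each subgraph of $Y$ gives a face. Suppose that $X$ is not planar. By Kuratowski's theorem there are two cases.

First, suppose that $X$ contains a subdivision of $K_{3,3}$ with branch vertices $s_i$ and $t_j$. Keep the directed paths from $s_i$ to $t_j$ for $i\ne j$, and those from $t_i$ to $s_i$. A flow is constant along each path. Replacing its value $x$ by $1-x$ on the last three paths identifies this face with $\B_3$.

Second, suppose that $X$ contains a subdivision of $K_5$ with branch vertices $u,v,1,2,3$. Keep the bidirection $N$ of the subdivided triangle on $1,2,3$. Keep the other seven subdivided edges as directed paths
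\[u\to1,\quad 1\to v,\quad u\to2,\quad 2\to v,\quad v\to3,\quad 3\to u,\quad v\to u.\]
Reverse the last three paths, replacing their flow $x$ by $1-x$. The netflow becomes $2$ at $u$ and $-2$ at $v$, and remains $0$ elsewhere. This identifies the face with $\Q(N)$.

In both cases we have found a face with no flag triangulation.
\end{proof}

\subsection{Infinitely many forbidden faces}

\begin{thm}\label{thm:nolist}
Let $N_n$ be the connector obtained from $K_{1,3}$ by subdividing each leg into $n$ edges. Then $\Q(N_n)$ has no flag triangulation, but each of its faces of dimension less than $n$ has a quadratic triangulation. Consequently, neither property of flow polytopes is characterized by finitely many forbidden faces.
\end{thm}
\begin{proof}
The first claim is Proposition~\ref{prop:obs}. Let $\gamma_i$ be the flow on $u\to i$ minus the flow on $i\to v$. This is the net flow toward the center across each digon of the $i$th leg, and $\gamma_1+\gamma_2+\gamma_3=0$.

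Let $F$ be a face of dimension less than $n$. A vertex with $\gamma_i=1$ and a vertex with $\gamma_i=-1$ differ on all $2n$ edges of the $i$th leg. These edges have cycle rank $n$, so by Remark~\ref{remk:faces} the two vertices cannot both lie in $F$. Hence each $\gamma_i$ is nonnegative throughout $F$ or nonpositive throughout $F$. Two of the three have the same weak sign. After relabeling and possibly applying reversal, which negates each $\gamma_i$, we may assume that $F$ is a face of
\[P'=\Q(N_n)\cap\{\gamma_2\le0,\ \gamma_3\le0\}.\]

Let $D'$ be the core together with edges $1\to2$ and $1\to3$. Its underlying graph is $K_5$ minus an edge, which is planar. So $P=\Q_{D'}(\a)$ has a quadratic relation by Lemma~\ref{lem:planar}. Map $P'$ to $P$ by keeping the flow on the core and putting $-\gamma_2$ and $-\gamma_3$ on the two new edges. On $P$, each $|\gamma_i|$ is an integral affine function with values in $[0,1]$. A point of $P'$ is specified by its image in $P$ and by the smaller flow value on each digon. On the $i$th leg these values range independently over $[0,1-|\gamma_i|]$. Thus $P'$ is obtained from $P$ by $3n$ chimneys. By Lemma~\ref{lem:chimney} it has a quadratic triangulation, and so does $F$.

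Finally, a list of forbidden faces for either property must contain a face of $\Q(N_n)$ which lacks that property. Such a face has dimension at least $n$, so the list is infinite.
\end{proof}

\subsection{Hardness with three sinks}

\begin{thm}\label{thm:hard}
For netflows written in binary, it is coNP-hard to decide whether $\F_G(\a)$ has a flag triangulation, and likewise a quadratic triangulation. This holds even when $\a$ has three negative entries.
\end{thm}
\begin{proof}
Let $c_1,\dots,c_n$ be positive integers with sum $C$, and let $0<b<C$ be an integer. It is NP-complete to decide whether $b$ is a subset sum of the $c_j$~\cite{Karp}. Let $G$ have sinks $t_1,t_2,t_3$ with netflows $-(b+1)$, $-(C-b+1)$, and $-1$. Add sources $s_1,s_2,s_3$ of netflow $1$, each joined to all three sinks. Add sources $r_1,\dots,r_n$ of netflows $c_1,\dots,c_n$, each joined to $t_1$ and $t_2$.

Suppose that $b=\sum_{j\in J}c_j$. Require $r_j$ to send all of its flow to $t_1$ for $j\in J$, and to $t_2$ otherwise. The resulting face is $\B_3$, so $\F_G(\a)$ has no flag triangulation.

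Now suppose that $b$ is not a subset sum. We construct a quadratic triangulation. Let $\lambda_i$ and $x_i$ be the flows from $s_i$ to $t_3$ and to $t_1$, respectively. They lie in the polytope
\[P_1=\{(\lambda,x)\ :\ \lambda_i\ge0,\ \lambda_1+\lambda_2+\lambda_3=1,\ 0\le x_i\le1-\lambda_i\}.\]
It is obtained from a unimodular triangle by three chimneys, so it has a quadratic relation. For $1\le j\le n+1$, let $S_j$ be the total flow from $r_j,\dots,r_n$ to $t_1$, let $C_j=c_j+\dots+c_n$, and let $\Sigma_j$ be the set of subset sums of $c_j,\dots,c_n$. Then $S_1=b+1-x_1-x_2-x_3$ is a function on $P_1$ with values in $[b-1,b+1]\subseteq[0,C_1]$. Define $P_{j+1}$ from $P_j$ by adjoining the coordinate $S_{j+1}$ subject to
\[f_j:=\max(0,S_j-c_j)\ \le\ S_{j+1}\ \le\ \min(C_{j+1},S_j)=:g_j.\]
Inductively $0\le S_j\le C_j$, so $f_j\le g_j$. The last polytope $P_{n+1}$ is $\F_G(\a)$.

We claim that each $P_j$ has a quadratic relation for which $S_j$ respects $\Sigma_j$. For $j=1$ this holds because $b\notin\Sigma_1$. Assume it for $j$. Since $c_j$ and $C_{j+1}$ belong to $\Sigma_j$, the convex function $f_j$ and the concave function $g_j$ are affine on each simplex. Let $p\sim q$ and $\sigma\in\Sigma_{j+1}$. If $g_j(p)<\sigma<g_j(q)$, then $S_j(p)<\sigma<S_j(q)$. If $f_j(p)<\sigma<f_j(q)$, then $S_j(p)<\sigma+c_j<S_j(q)$. Both are impossible, since $\sigma$ and $\sigma+c_j$ lie in $\Sigma_j$. So $f_j$ and $g_j$ respect $\Sigma_{j+1}$, and Lemma~\ref{lem:chimney} completes the induction.
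\end{proof}

\begin{remk}
Theorems~\ref{thm:nolist} and~\ref{thm:hard} also hold for the property that the toric ideal has a quadratic Gr\"obner basis, which is the subject of~\cite[Question 1.2(iii)]{DJ}. A quadratic triangulation gives such a basis, while a face $\B_3$ forces a cubic generator. For the $0/1$-polytope $\Q(N_n)$, no square of a variable occurs in a nonzero quadratic binomial of the ideal. A quadratic initial ideal would therefore be squarefree and would give a flag triangulation~\cite[Chapter 8]{Stu}.
\end{remk}

\section{Future Directions}\label{sec:future}

Theorem~\ref{thm:netflow} reduces the classification of the netflow vectors which work for all DAGs to a problem about transportation polytopes. We have not solved that problem in general. It includes the case of smooth transportation polytopes raised in~\cite{HP}, as well as the following question.

\begin{question}
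Is there an integer $c\geq2$ such that $\F_G(c\a)$ has a quadratic triangulation for all $G$ and $\a$?
\end{question}

Our hardness proof uses large netflows, so it leaves open the balanced DAGs of~\cite{Ber1}.

\begin{question}
What is the complexity of deciding whether $\F_G(\a)$ has a flag triangulation when all entries of $\a$ lie in $\{-1,0,1\}$?
\end{question}

\end{document}
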